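\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\curl}{curl}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\G}{\mathcal G_b^k}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Escape orbits for $b$-Beltrami fields]{A short proof of the generic escape orbit theorem for $b$-Beltrami fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda, Oms and Peralta-Salas showed that, for a generic asymptotically exact $b$-metric, every $b$-Beltrami field that is not identically zero on the critical surface $Z$ has a singular periodic orbit or at least $2+b_1(Z)$ escape orbits. We give an elementary proof of a stronger statement: a generic metric admits no such field. The argument is an orthogonality relation obtained from Stokes' theorem. We also treat the exceptional metrics for which these fields do exist, and find escape orbits and generalized singular periodic orbits without any Morse assumption.
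\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Unbounded motions in celestial mechanics are often studied by attaching a hypersurface at infinity to the phase space. The symplectic or contact form then becomes singular along that hypersurface. A basic model for this situation is a $b$-contact manifold, where the contact form has a logarithmic pole along a \emph{critical hypersurface} $Z$. The singular Weinstein conjecture of Miranda and Oms \cite{MO} asked for Reeb orbits that begin and end on $Z$. Etnyre and Ghrist's correspondence between Reeb and Beltrami fields \cite{EG}, extended to $b$-manifolds in \cite{CMP}, turns this into a question about steady fluid flows on manifolds with cylindrical ends.

Let $X$ be a vector field on a closed $3$-manifold $M$, tangent to a closed surface $Z$. An orbit in $M\setminus Z$ is an \emph{escape orbit} if it converges to a zero of $X$ on $Z$ in forward or in backward time. It is a \emph{singular periodic orbit} if it does so in both directions. Following \cite{MOP}, it is a \emph{generalized singular periodic orbit} if each of its two limit sets meets $Z$. The following example extends the $b$-version of the $ABC$ flows given in \cite{MOP}.

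\begin{example}\label{ex:product}
Let $(\Sigma,h)$ be a closed oriented surface and let $e\not\equiv0$ satisfy $-\Delta_he=\lambda^2e$, with $\lambda\ne0$. On $\Sigma\times\mathbb S^1$ take $Z=\{\sin\theta=0\}$ and $g=d\theta^2/\sin^2\theta+h$. The vector field dual to $e\,d\theta/\sin\theta-\lambda^{-1}{\star}de$ satisfies $\curl X=\lambda X$. If $e$ is maximal at $p$, then $\{p\}\times(0,\pi)$ is a singular periodic orbit.
\end{example}

The metric in this example is \emph{asymptotically exact}, that is, a product near $Z$ (Definition~\ref{def:metric}). The main theorem of Miranda, Oms and Peralta-Salas concerns this class of metrics. In its statement, generic means residual in the $C^k$ topology.

\begin{theorem}[{\cite[Theorem 3.1]{MOP}}]\label{thm:MOP}
For a generic asymptotically exact $b$-metric on $(M,Z)$, each $b$-Beltrami field that is not identically zero on $Z$ has a singular periodic orbit or at least $2+b_1(Z)$ escape orbits.
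\end{theorem}

The proof in \cite{MOP} starts from the observation that the normal component of the field restricts to a Laplace eigenfunction $u$ on $Z$. It then applies Uhlenbeck's theorem on generic eigenfunctions \cite{U}, the Morse inequalities and the stable manifold theorem. Fontana-McNally, Miranda, Oms and Peralta-Salas \cite{FMOP1} refined the count, relying on the same genericity result. They later disproved the singular Weinstein conjecture for general $b$-contact forms \cite{FMOP2}.

Our purpose is to prove Theorem~\ref{thm:MOP} with none of these three tools. We do so by proving the following stronger statement.

\begin{theorem}\label{thm:first}
For a generic asymptotically exact $b$-metric on $(M,Z)$, every $b$-Beltrami field vanishes identically on $Z$.
\end{theorem}

Theorem~\ref{thm:MOP} follows at once, because on this residual set there is no field to consider. The number of components of $Z$ plays no role. This is worth noting, since the Morse count of \cite{MOP} only sees the components on which $u\not\equiv0$, and an eigenfunction with a simple eigenvalue is supported on a single component.

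The idea of the proof is to multiply the metric by $(1+s\rho)^2$, where $\rho\geq0$ vanishes near $Z$. The metric on $Z$ does not change, so the proportionality factor $\lambda$ is confined to a fixed countable set. For fixed $\lambda$, the Beltrami equation is a symmetric eigenvalue problem in the parameter $s$. Solutions for different values of $s$ are therefore orthogonal, and only countably many values can occur. This is the classical orthogonality argument of Sturm--Liouville theory. In the language of scattering on cylindrical ends \cite{Melrose,CD}, our fields are threshold resonances, and Theorem~\ref{thm:first} is an instance of the familiar principle that these are unstable. We have not found it in the literature.

Theorem~\ref{thm:first} is silent about exceptional metrics such as those of Example~\ref{ex:product}, whereas the argument of \cite{MOP} applies to many of them. Our second result shows that none of this dynamical information is lost. Its proof is independent of Theorem~\ref{thm:first}.

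\begin{theorem}\label{thm:second}
Let $g$ be any asymptotically exact $b$-metric, and let $X$ be a $b$-Beltrami field that is not identically zero on $Z$. Then:
\begin{enumerate}[label=(\alph*)]
\item $X$ has a singular periodic orbit or at least $4$ escape orbits.
\item If $0$ is a regular value of $u$ on a nonempty union $Z'$ of components of $Z$, then $X$ has a singular periodic orbit or at least $4+2b_1(Z')$ escape orbits.
\item $X$ has a generalized singular periodic orbit.
\end{enumerate}
\end{theorem}

Parts (a) and (c) contain the second main theorem of \cite[Theorem 4.1]{MOP}, with its flatness, symmetry and genericity hypotheses reduced to $X|_Z\not\equiv0$. Part (b) leads to a version of Theorem~\ref{thm:MOP} in which only the metric on $Z$ is required to be generic (Corollary~\ref{cor:h}).

\subsection*{Organization of the article}
Section~\ref{S:prelim} fixes the setting and writes the Beltrami equation near $Z$. Section~\ref{S:generic} proves Theorem~\ref{thm:first}, and hence Theorem~\ref{thm:MOP}. A reader interested only in that proof can stop there. Theorem~\ref{thm:second} is proved in Section~\ref{S:fixed}, and Section~\ref{S:remarks} contains some closing comments.

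\section{Preliminaries}\label{S:prelim}

\subsection{$b$-Beltrami vector fields}

Throughout, $M$ is a closed $3$-manifold and $Z\neq\emptyset$ is the regular zero set of a smooth function $z$. The sections of the bundle ${}^bTM$ are the vector fields tangent to $Z$. We assume that this bundle is oriented, as the definition of the curl requires. A \emph{$b$-metric} is a metric on ${}^bTM$, and \emph{$b$-forms} are sections of the exterior powers of its dual. On $M\setminus Z$ these are ordinary metrics and forms.

We fix a tubular neighborhood of $Z$ with normal coordinate $z$, and a closed collar $\N=Z\times[-\epsilon,\epsilon]$ inside it. For $0<\delta\le\epsilon$ we put $M_\delta=M\setminus\big(Z\times(-\delta,\delta)\big)$.

\begin{definition}\label{def:metric}
A $b$-metric $g$ is \emph{asymptotically exact} if $g=dz^2/z^2+h$ on $\N$, where $h$ is a Riemannian metric on $Z$. For $2\le k\le\infty$, we write $\G$ for the space of such metrics of class $C^k$, with the $C^k$ topology of $b$-metrics on $M$.
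\end{definition}

The width $\epsilon$ may be prescribed or may depend on $g$. The proofs are the same in both cases.

\begin{definition}
A section $X$ of ${}^bTM$ is a \emph{$b$-Beltrami field} if $\curl X=\lambda X$ for a constant $\lambda\neq0$. In terms of $\alpha=g(X,\cdot)$ and the Hodge star $*$ of $g$, this means
\begin{equation}\label{eq:beltrami}
d\alpha=\lambda\,{*}\alpha .
\end{equation}
\end{definition}

Since the metrics have finite regularity, we allow all fields of class $C^{1,\gamma}$ for some $\gamma>0$, and not only the smooth ones.

\subsection{The equation near the critical surface}

Let $dA$ and $\star$ be the area form and the Hodge star of $h$, with $Z$ oriented so that the volume form of $g$ is $\vol=\frac{dz}{z}\wedge dA$ on $\N$. For $1$-forms on $Z$ we have ${\star}{\star}a=-a$ and ${\star}a\wedge{\star}b=a\wedge b$. On $\N$, write
\[
\alpha=f\,\frac{dz}{z}+\beta ,
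\]
where $f$ and $\beta$ are a function and a $1$-form on $Z$ that depend on $z$. Then $*\alpha=f\,dA-\frac{dz}{z}\wedge{\star}\beta$. With $d$ now acting along $Z$, Equation~\eqref{eq:beltrami} becomes
\begin{equation}\label{eq:collar}
d\beta=\lambda f\,dA,\qquad z\partial_z\beta=df-\lambda\,{\star}\beta .
\end{equation}
Let $u$ and $\eta$ be the values of $f$ and $\beta$ at $z=0$. Setting $z=0$ in \eqref{eq:collar} gives $d\eta=\lambda u\,dA$ and $du=\lambda\,{\star}\eta$. Hence $u\in C^2(Z)$ and
\begin{equation}\label{eq:Z}
\eta=-\lambda^{-1}{\star}du,\qquad -\Delta_hu=\lambda^2u .
\end{equation}
This is the observation of \cite[Proposition 3.3]{MOP}, where $-u$ is called the exceptional Hamiltonian. In particular, $X$ is identically zero on $Z$ if and only if $u\equiv0$.

We also need to separate variables on the collar.

\begin{lemma}\label{L:modes}
Let $e\in C^2(Z)$ satisfy $-\Delta_he=\mu e$, and set $c(z)=\int_Zf(\cdot,z)\,e\,dA$. Then $(z\partial_z)^2c=(\mu-\lambda^2)c$ for $z\neq0$. Consequently, if $u\not\equiv0$, then $\alpha$ is not identically zero on the slice $Z\times\{\epsilon\}$.
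\end{lemma}

\begin{proof}
By \eqref{eq:collar} and Stokes' theorem on $Z$, we have $\lambda c=\int_Z\beta\wedge de$. Differentiating twice and using \eqref{eq:collar} each time,
\begin{align*}
z\partial_zc&=\lambda^{-1}\int_Z(df-\lambda\,{\star}\beta)\wedge de=\int_Z\beta\wedge{\star}de,\\
(z\partial_z)^2c&=\int_Z(df-\lambda\,{\star}\beta)\wedge{\star}de=\mu c-\lambda^2c .
\end{align*}
Now take $e=u$ and $\mu=\lambda^2$. Then $c$ is an affine function of $\log z$ on $(0,\epsilon]$. It is continuous at $z=0$, so it is constant, and $c(\epsilon)=\int_Zu^2\,dA>0$.
\end{proof}

\section{Generic asymptotically exact $b$-metrics}\label{S:generic}

Call $g\in\G$ \emph{exceptional} if it admits a $b$-Beltrami field with $u\not\equiv0$. The precise form of Theorem~\ref{thm:first} is the following.

\begin{theorem}[First main theorem]\label{thm:firstprecise}
The set of non-exceptional metrics is dense in $\G$, and it is a countable intersection of open sets.
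\end{theorem}

Density comes from a single conformal deformation.

\begin{proposition}\label{P:countable}
Let $g\in\G$, and let $\rho\geq0$ be a smooth function on $M$ whose zero set is $\N$. Then $g_s=(1+s\rho)^2g$ is exceptional for at most countably many $s\in[0,1]$.
\end{proposition}

\begin{proof}
Suppose not. For each of uncountably many $s$, choose a solution $(\alpha_s,\lambda_s)$ of \eqref{eq:beltrami} for $g_s$ with $u_s\not\equiv0$. All the metrics $g_s$ agree with $g$ on $\N$. By \eqref{eq:Z}, every $\lambda_s^2$ is thus an eigenvalue of the same operator $\Delta_h$, which has countably many eigenvalues. So there is an uncountable set $S$ on which $\lambda_s$ takes a single value $\lambda$.

On $1$-forms, the Hodge star of $g_s$ is $1+s\rho$ times the Hodge star $*$ of $g$. Therefore $d\alpha_s=\lambda(1+s\rho)\,{*}\alpha_s$ for $s\in S$. For $r,s\in S$ we get
\[
d(\alpha_s\wedge\alpha_r)=d\alpha_s\wedge\alpha_r-\alpha_s\wedge d\alpha_r=\lambda(s-r)\,\rho\,g(\alpha_s,\alpha_r)\,\vol .
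\]
Integrate this identity over $M_\delta$. The integral of the right-hand side does not depend on $\delta$. By Stokes' theorem, the left-hand side gives the integrals of $\beta_s\wedge\beta_r$ over the two slices $Z\times\{\pm\delta\}$. As $\delta\to0$, each of them tends, up to sign, to
\[
\int_Z\eta_s\wedge\eta_r=\lambda^{-2}\int_Zdu_s\wedge du_r=0 ,
\]
where we used \eqref{eq:Z}. Hence
\[
\int_{M\setminus\N}g(\alpha_s,\alpha_r)\,\rho\,\vol=0\qquad\text{for }r\neq s .
\]
By Lemma~\ref{L:modes} and continuity, no $\alpha_s$ vanishes identically on $M\setminus\N$. We have found uncountably many nonzero, pairwise orthogonal vectors in the separable Hilbert space of $1$-forms on $M\setminus\N$ that are square integrable for $\rho\,\vol$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:firstprecise}]
The metrics $g_s$ belong to $\G$ and tend to $g$ as $s\to0$. Density therefore follows from Proposition~\ref{P:countable}.

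Fix H\"older norms on the sections of ${}^bT^*M$. Let $K_n$ be the set of pairs $(\alpha,\lambda)$ such that
\[
\|\alpha\|_{C^{1,1/n}}\le n,\qquad \max_Z|u|\ge\frac1n,\qquad \frac1n\le|\lambda|\le n ,
\]
where $u=\alpha(z\partial_z)|_Z$. By the Arzel\`a--Ascoli theorem, $K_n$ is compact in $C^1\times\mathbb R$. Equation~\eqref{eq:beltrami} is preserved under $C^1$ limits of $\alpha$ together with limits of $g$ and $\lambda$. So the set $B_n$ of metrics $g\in\G$ for which \eqref{eq:beltrami} has a solution in $K_n$ is closed. The set of exceptional metrics is $\bigcup_nB_n$, and the theorem follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:first}, and with it that of Theorem~\ref{thm:MOP}.

\section{Escape orbits for a fixed $b$-metric}\label{S:fixed}

In this section we prove Theorem~\ref{thm:second}. Fix $g\in\G$ and a $b$-Beltrami field $X$ with $u\not\equiv0$. On $\N$ we have $X=\beta^\sharp+zf\partial_z$, where $\beta^\sharp$ is the $h$-dual of $\beta$. Since $u\,dA=\lambda^{-1}d\eta$ is exact, $u$ takes both signs on every component of $Z$ where it is not identically zero.

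\subsection{Counting escape orbits}

As in \cite{MOP,FMOP1}, we obtain escape orbits from the stable manifold theorem. We use it in the following form \cite[Chapter IX]{Hartman}. Let $p$ be a zero of a $C^1$ vector field, not necessarily hyperbolic. Let $E^s$ be the sum of the generalized eigenspaces of the linearization at $p$ whose eigenvalues have negative real part. Then there is a $C^1$ submanifold through $p$, tangent to $E^s$, whose points converge to $p$ in forward time.

\begin{lemma}\label{L:escape}
If $u$ has at least $m$ critical points outside $u^{-1}(0)$, then $X$ has a singular periodic orbit or at least $2m$ escape orbits.
\end{lemma}

\begin{proof}
Let $p$ be such a point. By \eqref{eq:Z}, $X(p)=0$. Reversing time if necessary, assume $u(p)<0$. From $Xz=zf$ we get $dz\circ DX(p)=u(p)\,dz$. So $dz$ annihilates the generalized eigenspaces of all eigenvalues other than $u(p)$, and hence does not annihilate $E^s$. It follows that $z$ takes both signs on the stable manifold of $p$. This gives an escape orbit converging to $p$ from each side of $Z$.

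The $2m$ orbits obtained in this way are distinct, unless one of them converges in both time directions. In that case it is a singular periodic orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}, parts (a) and (b)]
For (a), apply Lemma~\ref{L:escape} to a maximum and a minimum of $u$.

For (b), it is enough to show that $u$ has at least $2+b_1(\Sigma)$ critical points on each component $\Sigma$ of $Z'$. We may assume that their number $m$ is finite. At each of them, $\Delta_hu=-\lambda^2u\neq0$, so the Hessian of $u$ is not zero. After local changes of coordinates in the source and the target, $\nabla u$ becomes a map $(x,y)\mapsto(a(x,y),y)$ with an isolated zero at the origin. The homotopy $(a(x,\tau y),y)$, $\tau\in[0,1]$, creates no new zeros and reduces it to $(a(x,0),y)$. So the index is $0$ or $\pm1$. The maximum and the minimum have index $1$, and the Poincar\'e--Hopf theorem gives $2-b_1(\Sigma)\ge2-(m-2)$, as required.
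\end{proof}

\subsection{Generalized singular periodic orbits}

The idea of combining an attracted region near the minimum of $u$ with preservation of volume is taken from \cite{MOP}. We carry it out with the classical argument that a volume-preserving flow captures almost no orbit.

\begin{proof}[Proof of Theorem~\ref{thm:second}, part (c)]
Extend $u$ to $\N$ independently of $z$. By \eqref{eq:Z}, $Xu$ vanishes on $Z$, so there is a constant $C$ with $|Xu|\le C|z|$ and $|f-u|\le C|z|$ on $\N$. Write $\min u=-2\kappa<0$ and choose $A>\max\{C,\,C/\kappa,\,\kappa/\epsilon\}$. The set
\[
U=\{x\in\N:\ z>0,\ u+Az<-\kappa\}
\]
is nonempty and open in $M$, because $z<\kappa/A<\epsilon$ on it. On $U$ we have $f<-\kappa$, and therefore
\[
X(u+Az)\le(C-A\kappa)z<0,\qquad Xz<-\kappa z .
\]
So $U$ is forward invariant, and $z\to0$ along every forward orbit in $U$.

Equation~\eqref{eq:beltrami} gives $d{*}\alpha=0$, so the flow $\Phi_t$ of $X$ preserves $\vol$ on $M\setminus Z$. Let $E_\delta$ be the set of points whose backward orbit stays in $M_\delta$. It is compact and has finite volume. For each $n\in\mathbb N$, the set $\Phi_{-n}(E_\delta)$ is contained in $E_\delta$ and has the same volume. Hence almost every $x\in E_\delta$ satisfies $\Phi_n(x)\in M_\delta$ for all $n$. No point of $U$ does, so $U\cap E_\delta$ has volume zero. Letting $\delta\to0$ along a sequence, we conclude that the backward orbit of almost every point of $U$ accumulates on $Z$.
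\end{proof}

\subsection{Genericity of the metric on $Z$ alone}

The residual set used in \cite{MOP} is defined by conditions on $h$. For completeness, we recover Theorem~\ref{thm:MOP} in that form too, including the case of a disconnected critical surface. This is the only place where we use the next two results.
\begin{itemize}
\item On a closed connected surface, for a residual set of $C^k$ metrics ($2\le k<\infty$), zero is a regular value of every nonconstant Laplace eigenfunction \cite{U}.
\item On a connected manifold with a locally Lipschitz metric, a $C^1$ form that satisfies $|d\alpha|+|d{*}\alpha|\le C|\alpha|$ and vanishes on a nonempty open set vanishes everywhere \cite{AKS}.
\end{itemize}

\begin{corollary}\label{cor:h}
Let $M$ be connected and $2\le k<\infty$. There is a residual set $\mathcal H$ of $C^k$ metrics on $Z$ with the following property. If $g\in\G$ and $h\in\mathcal H$, then every smooth $b$-Beltrami field that is not identically zero on $Z$ has a singular periodic orbit or at least $4+2b_1(Z)$ escape orbits.
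\end{corollary}

\begin{proof}
If $Z$ is connected, combine Uhlenbeck's theorem with Theorem~\ref{thm:second}(b).

If $Z$ is disconnected, define $\mathcal H$ by the conditions $\mu-\mu'\neq m^2$. Here $m\geq0$ is an integer, and $\mu$ and $\mu'>0$ are eigenvalues of $-\Delta_h$ on two different components, listed in increasing order on each. Each of these countably many conditions is open, by continuity of the eigenvalues. It is also dense, by rescaling $h$ on one component. We claim that for $h\in\mathcal H$ there is no smooth field with $u\not\equiv0$.

Suppose that $u\not\equiv0$ on a component $Z_1$, so that $\lambda^2$ is an eigenvalue there. The function $c$ of Lemma~\ref{L:modes} is smooth on $[-\epsilon,\epsilon]$. Solving its equation, we find that either $c\equiv0$, or $c$ is a multiple of $z^m$ for an integer $m\geq0$ with $m^2=\mu-\lambda^2$. Since the eigenfunctions span $L^2(Z)$, this has two consequences.
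\begin{enumerate}[label=(\roman*)]
\item $f$ vanishes on the collar of every component other than $Z_1$.
\item If $f$ vanishes on one half of the collar of a component, it vanishes on the other half.
\end{enumerate}
Moreover, $\alpha$ vanishes on the collar of a component as soon as $f$ does. Indeed, $\eta=0$ there by \eqref{eq:Z}, and $|\beta|$ is independent of $z$ by \eqref{eq:collar}.

The interior of the zero set of $\alpha$ is thus nonempty, by (i). It is also closed, by unique continuation in $M\setminus Z$ and by (ii). Hence $\alpha\equiv0$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{S:remarks}

The Melrose $b$-contact forms of \cite{MOP} are the forms $g(X,\cdot)$ with $g\in\G$ and $X$ a $b$-Beltrami field without zeros as a section of ${}^bTM$. By Theorem~\ref{thm:first}, they all come from a meagre set of metrics. The natural setting for their dynamics is therefore a fixed metric, as in Theorem~\ref{thm:second}. Theorem~\ref{thm:first} has no bearing on the result of \cite{FMOP1} for generic $b$-contact forms, where the form is perturbed and no metric is prescribed.

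Two questions remain. The first is to describe the set of exceptional metrics, for instance to find its codimension for a given eigenvalue of $\Delta_h$. The second concerns the generalized Weinstein conjecture of \cite{FMOP2}, which asks for both limit sets of an orbit to be contained in $Z$. The orbits of Theorem~\ref{thm:second}(c) have this property in forward time. We do not know whether one of them always has it in backward time as well.

\end{document}
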